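# Spectral gap of the $Z_n$ Chern-Simons model on a triangular lattice at large even $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the bottom of the spectrum of the $Z_n$ Chern-Simons model on a triangular lattice, without a magnetic term, for all sufficiently large even $n$. For $n=2$ the model is a gapless system of free Majorana fermions. We prove that for large $n$ it has a gap uniform in the system size. On a torus of $N$ sites there are $2n\cdot2^{N-1}$ lowest states, where the second factor is the flat band already present at $n=2$. Their splitting falls faster than any power of the size. The gap above them is $8\pi^2g/n^2$ up to a relative error $O(n^{-1/2})$, with $g$ a lattice Green function. It is the energy of a static charge, while neutral excitations cost at least $2\pi/n$.

## I. Introduction.

Anyons protect quantum information only if the system that carries them keeps a gap as it grows [1]. Lattice Chern-Simons theories with a finite gauge group are natural candidates, since they have local Hamiltonians and finitely many states per link. However, one rarely knows whether they have a gap.

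Douçot and Ioffe [2] constructed such a theory for the group $Z_n$ on the triangular lattice and solved the case $n=2$. Without a magnetic term they found a flat band and a gapless band of Majorana fermions, and they compared this with the gapless modes found for continuous groups. Mappings of this kind are now part of two-dimensional bosonization [3], but they require neighboring electric operators to anticommute.

When the commutation phase is $e^{2\pi i/n}$, the electric operators obey the same relations as the bond operators of the $Z_n$ Kitaev model of Barkeshli et al. [4]. At isotropic coupling the evidence for a gap in that model is numerical, for $n=3$ [5] and $n=4$ [6]. For a related qutrit model, gaps have been certified on small tori [7]. Gaps in the thermodynamic limit are known for the Gaussian $U(1)$ lattice theory [8], for the frustration-free Laughlin Hamiltonian [9], and for weak perturbations of commuting Hamiltonians [10]. The present model belongs to none of these classes, and we know of no proof of a gap in it for any $n>2$.

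Here we prove the gap for all large even $n$, compute its leading behavior and count the states below it. The small parameter is $\hbar=2\pi/n$. A harmonic approximation, as used for another clock model in Ref. [11], does not suffice, because its errors are extensive and it ignores large fields. Section II describes the model and states the result. Section III computes the energy of static charges. Section IV shows that each neutral sector contains a single low-lying level. For this we combine energy filters, as used in dissipative ground-state preparation [12], with the block contraction of Dobrushin and Shlosman and its quantum versions [13]. The link between them is a finite-range circuit that undoes arbitrary displacements of the electric field. All the estimates we need are derived below.

## II. Model with $Z_n$ symmetry

Take an $L\times L$ periodic triangular lattice with $N=L^2$ sites. The lattice vectors $a_1,a_2,a_3$ are ordered counterclockwise and sum to zero. The link $l=(v,j)$ points from $v$ to $v+a_j$, so a link field $m$ is a triple of functions of $v$. The unit fields are $\delta_l$ and $\delta_v$. Let $(z_jf)(v)=f(v+a_j)$, $Z=\mathrm{diag}(z_j)$, $\mathbf p=(1+z_j)_j$ and $\mathbf t=(1,-z_1,z_3^{-1})$. Define

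$$Km=Z(m\times\mathbf p),\quad Rm=\mathbf p\cdot Z^{-1}m,\quad Mm=\mathbf t\times Z^{-1}m,\quad Sf=Z\mathbf tf. \tag{1}$$

The antisymmetric matrix $K$ has entries $\pm1$ between links of a common triangle. It is the sign pattern of the Chern-Simons coefficients of Ref. [2]. The operator $R$ sums a field over the six links at a site. Since $z_1z_2z_3=1$, we have $\mathbf t\cdot\mathbf p=2$, and vector algebra gives

$$RK=0,\quad KM+SR=2,\quad RS=2,\quad R^TR-K^2=\Omega^2,\quad RR^T=\Omega^2. \tag{2}$$

Here $\Omega^2=6+\sum_j(z_j+z_j^{-1})$ has its spectrum in $[3,12]$. Hence $\Omega^{-1}$ and $G=\Omega^{-2}$ have exponentially decaying kernels, uniformly in $L$. Note that $S\delta_v$ is $\pm1$ on the three links of one triangle and zero elsewhere. Also, modulo 2, $(Km)_l$ is the sum of $m$ over the two triangles containing $l$.

We take $n$ even and the Chern-Simons coefficient $\nu=n/4\pi$. This satisfies the compatibility condition of Ref. [2], and for $n=2$ it gives the model solved there. The electric operators $\mathcal E_l=w(\delta_l)$ generate the algebra $\mathfrak A$ spanned by unitaries $w(m)$, with $m$ an integer link field and

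$$w(m)w(m')=e^{i\hbar\,m\cdot Km'/2}\,w(m+m'),\qquad w(nm)=1. \tag{3}$$

Up to a constant, the Hamiltonian without a magnetic term is

$$H=\sum_lh_l,\qquad h_l=1-\tfrac12(\mathcal E_l+\mathcal E_l^\dagger). \tag{4}$$

The space $\mathcal H$ of periodic wave functions is $\mathfrak A$ itself, the vector potential $\hbar m$ corresponding to $w(m)$. Electric operators act by left multiplication and field translation operators by right multiplication. Gauge-invariant states are those fixed under right multiplication by the commuting operators $w(\nabla f)$, where $(\nabla f)_j=(1-z_j)f$.

The operators $W_v=w(R^T\delta_v)=e^{i\hbar q_v}$ are central. We call the integers $q_v\in(-n/2,n/2]$ *static charges*, and call a state *neutral* if $q=0$.

An integer field $u$ defines an automorphism $\alpha_u(w(m))=e^{i\hbar u\cdot m}w(m)$. It is implemented on $\mathcal H$ by a unitary $U_u$, with $U_u^\dagger AU_u=\alpha_u(A)$. In particular $\alpha_{Km}(A)=w(m)^\dagger Aw(m)$. We call $\alpha_u$ a *move* if $u=Km+Sf$ with $m,f$ integer. Such a move changes $q$ by $2f$. Let $\mathcal G_v$ be the group generated by the moves $S\delta_v$ and $K\delta_{(v,j)}$, $j=1,2,3$.

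The operator $w(m)$ is invariant under all moves exactly when $Km\equiv0$ and $S^Tm\equiv0$ mod $n$. The transpose of $KM+SR=2$ then forces $m=(n/2)\gamma$, and the conditions say that $\gamma$ has an even sum on every triangle. Thus $\gamma$ mod 2 is one of the $2^{N+1}$ closed loop configurations of the dual honeycomb lattice. These operators span a central subalgebra $\mathfrak Z$, in which contractible loops are products of the $W_v^{n/2}$. The subspace of $\mathcal H$ with all charges even therefore splits into four sectors $\mathcal H_\chi$, labelled by characters $\chi$ of $\mathfrak Z$. Each sector is preserved by $\mathfrak A$ and by all moves. Let $E_\chi$ be the lowest energy in $\mathcal H_\chi$.

We now count multiplicities. On the group of $m$ mod $n$ with $Km\equiv0$, the map $m\mapsto S^Tm$ has the kernel just found. Its image consists of fields of constant parity. All $2(n/2)^N$ of these occur, since $R^Tf\mapsto2f$ and $(1,1,1)\mapsto1$. The group thus has $4n^N$ elements, and every irreducible representation of $\mathfrak A$ has dimension $(n^{3N}/4n^N)^{1/2}=n^N/2$.

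Next, $K\nabla f=2Z(z_3-z_2,\,z_1-z_3,\,z_2-z_1)f$. If 3 does not divide $L$, it follows that $w(\nabla f)$ is central exactly when $f$ is constant mod $n/2$. This holds for a fraction $(2/n)^{N-1}$ of all $f$, and these central elements are the products of the $W_v^{n/2}$. Taking the trace of the gauge projector shows that the gauge-invariant space contains precisely the irreducible representations with all charges even, each with multiplicity

$$\frac{n^N}{2}\Big(\frac2n\Big)^{N-1}=\frac n2\,2^{N-1}. \tag{5}$$

It is therefore enough to study $H$ on the four spaces $\mathcal H_\chi$.

**Theorem.** *There is an $n_0$ such that the following holds on the gauge-invariant space, for every even $n\ge n_0$ and every $L\ge L_0(n)$ not divisible by 3.*

*(i) The lowest $2n\cdot2^{N-1}$ states are neutral. They form the four levels $E_\chi$, each with multiplicity (5). At fixed $n$, the differences of these levels vanish faster than any power of $L$.*

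*(ii) The gap above these states is, uniformly in $L$,*

$$\Delta=\frac{8\pi^2g}{n^2}\big(1+O(n^{-1/2})\big),\qquad g=\frac1N\sum_{\mathbf k}\frac1{6+2\sum_j\cos(\mathbf k\cdot a_j)}\in\Big[\frac16,\frac14\Big].$$

*(iii) All other neutral states lie at least $2\pi/n$ above the ground state.*

Below, $C$ and $c$ are positive constants independent of $n$ and $L$. The integer $\rho_0$ is a fixed large multiple of the range of the operators (1), and $\lfloor\cdot\rceil$ denotes rounding.

## III. Static charges

Write $s_l=(\mathcal E_l-\mathcal E_l^\dagger)/2i$, and let $X_l$ stand for either of $\mathcal E_l^{\pm1}-1=\pm is_l-h_l$. Then $h_l=\frac12X_l^\dagger X_l$. Equation (3) gives

$$[H,\mathcal E_l]=i\sin\tfrac\hbar2\sum_kK_{lk}\big(w(\delta_l+\delta_k)-w(\delta_l-\delta_k)\big)=-\hbar\,\mathcal E_l(Ks)_l+O(\hbar^2). \tag{6}$$

We first show that low-lying states have small fields on every link. To this end we measure the field in a disc and undo it by a move.

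The measurement is a discrete version of that of Arthurs and Kelly [14]. On a set $I$ of links, let $\eta(j)$, $j\in\mathbb Z^I$, be a product of normalized even tent functions of half-width $J$, with $1\ll J\ll n$. The Kraus operators are

$$F_y=n^{-|I|/2}\sum_j\eta(j)\,e^{-i\hbar j\cdot y}\,w(j),\qquad y\in Z_n^I.$$

For $a$ supported in $I$, and $a,m$ of bounded $\ell^1$ norm,

$$\sum_ye^{i\hbar a\cdot y}F_y^\dagger w(m)F_y=(1-\epsilon)\,w(m+a),\qquad0\le\epsilon\le C(J^{-2}+\hbar^2J^2). \tag{7}$$

Indeed, by (3) the coefficient is $\sum_j\eta(j)\eta(j+a)e^{i\hbar(m+a/2)\cdot K(j+a/2)}$. The substitution $j\to-j-a$ shows that it is real, and expanding the cosine gives the bound.

Represent $y$ in $(-n/2,n/2]$. For a set $Y$ of sites, with their links, define the move

$$u(y)=K\big(1_Y\lfloor My/2\rceil\big)+S\big(1_Y\lfloor Ry/2\rceil\big). \tag{8}$$

By (2), $u(y)=y+O(1)$ in the interior of $Y$. Near its boundary, $|u_l|\le C(1+\sum_k|y_k|)$, with $k$ running over nearby links.

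Let $Y$ be the disc of radius $\rho$ about a site, and measure on the disc of radius $\rho+\rho_0/2$ with $J=\lfloor\sqrt n\rfloor$. Put $\Lambda_\rho(A)=\sum_yF_y^\dagger\alpha_{-u(y)}(A)F_y$. With $|A|^2=A^\dagger A$, we have $\alpha_{-u}(h_l)=\frac12|\mathcal E_l-e^{i\hbar u_l}|^2$.

In the interior this is at most $|\mathcal E_l-e^{i\hbar y_l}|^2+C\hbar^2$, so (7) gives $\Lambda_\rho(h_l)\le C\hbar$. Near the boundary it is at most $2h_l+\hbar^2u_l^2$. There we use $\hbar^2y_k^2\le C(1-\cos\hbar y_k)$, whose average under (7) is at most $C(h_k+\hbar)$. Writing $H_\rho$ for the energy within distance $\rho$, we obtain

$$(1+C_0)H_{\rho-\rho_0}\le C_0H_{\rho+\rho_0}+C\rho^2\hbar+H-\Lambda_\rho(H), \tag{9}$$

with $C_0$ a constant. On $\mathcal H_\chi$ we have $\Lambda_\rho(H)\ge E_\chi$. Iterating (9) in $\rho$, as in the hole-filling argument [15], gives a geometric series and hence

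$$h_l\le C(\hbar+H-E_\chi)\quad\text{on }\mathcal H_\chi. \tag{10}$$

Let $\psi\in\mathcal H_\chi$ be a unit eigenvector with charges $q$ and energy $E\le E_\chi+\hbar$. By (10), $\|X_l\psi\|\le C\hbar^{1/2}$. By (6), $\|(H-E)X_l\psi\|\le C\hbar^{3/2}$. Applying (10) to $X_l\psi$ therefore gives $\|X_kX_l\psi\|\le C\hbar$. Consequently every product of three or more $X$'s has expectation $O(\hbar^{3/2})$.

For bounded $m$, the operator $w(m)$ equals, up to a real factor $1+O(\hbar^2)$, the average of a product of factors $\mathcal E^{\pm1}$ and the reversed product. Expand this in the $X$'s. The second-order term is Hermitian up to cubic terms, so with $\mu_l=\langle s_l\rangle$,

$$\mathrm{Re}\langle w(m)\rangle=1+O(\hbar),\qquad\mathrm{Im}\langle w(m)\rangle=m\cdot\mu+O(\hbar^{3/2}). \tag{11}$$

Applied to $W_v$, this gives $|q_v|\le C\sqrt n$ and $R\mu=\hbar q+O(\hbar^{3/2})$. Applied to $\langle[H,\mathcal E_l]\rangle=0$, it gives $K\mu=O(\hbar^{3/2})$. By (2), on every link,

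$$\mu=\hbar R^TGq+O(\hbar^{3/2}). \tag{12}$$

We now change the charges to $q'=q+2f$, where $f$ is an integer field with $|f_v|\le C\sqrt n$. Put $u=Sf$ and $x=KGu$, so that $u+Kx=2R^TGf$. The trial state $U_ue^{ix\cdot s}\psi\in\mathcal H_\chi$ has energy $\langle e^{\mathcal D}\alpha_u(H)\rangle$, where $\mathcal D(A)=i[A,x\cdot s]$ and

$$\alpha_u(h_l)=h_l\cos\hbar u_l+s_l\sin\hbar u_l+1-\cos\hbar u_l.$$

Expand to second order in $\mathcal D$. Each commutator with $s_k$ costs a factor $O(\hbar)$, so the remainder has norm at most $C\hbar^3\sum_l|x_l|^3$. Stationarity gives $\langle\mathcal DH\rangle=0$. Equations (3) and (11) give $\langle\mathcal Ds_l\rangle=\hbar(Kx)_l$ and $\langle\mathcal D^2h_l\rangle=\hbar^2(Kx)_l^2$, with errors $O(\hbar^2|x|)$ and $O(\hbar^3|x|^2)$ in terms of nearby values of $x$. The energy therefore changes by

$$\hbar\,u\cdot\mu+\tfrac12\hbar^2|u+Kx|^2+O\Big(\hbar^3\sum_v(|f_v|^2+|f_v|^3)\Big).$$

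Inserting (12), and using that $f$ is an integer field, this equals

$$\tfrac12\hbar^2\big(q'\cdot Gq'-q\cdot Gq\big)+O(\hbar^{5/2}|f|^2). \tag{13}$$

Take $f=-q/2$ and use $G\ge1/12$. We find $E-E_\chi\ge\frac12\hbar^2\,q\cdot Gq\,(1-C\hbar^{1/2})$. In particular, the ground states of $\mathcal H_\chi$ are neutral. Taking instead a ground state and $f=\delta_v$ produces a charged state with energy at most $E_\chi+2\hbar^2g(1+C\hbar^{1/2})$, where $g=G_{vv}$.

It remains to check that $f\cdot Gf\ge g$ for every nonzero integer field $f$. On $[3,12]$ we have $1/x\le(15-x)/36$, and $\Omega^2$ has mean 6, so $g\le1/4$. Jensen's inequality gives $g\ge1/6$. If $|f|^2\ge3$, then $f\cdot Gf\ge1/4$. If $|f|^2=2$, then $f\cdot Gf\ge4/(f\cdot\Omega^2f)\ge2/7$. Hence the lowest charged level of $\mathcal H_\chi$ lies at

$$E_\chi+2\hbar^2g\,\big(1+O(n^{-1/2})\big). \tag{14}$$

## IV. The neutral sector

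Call a neutral vector of $\mathcal H_\chi$ *low* if it is a combination of eigenvectors with energies at most $E_\chi+\hbar$. We shall construct a dissipative evolution that fixes every low state exactly and forgets its initial condition.

Put $r=\lfloor n^\delta\rfloor$ and $\ell=r^{20}$, with a small $\delta>0$ to be fixed at the end. We write $a\lesssim b$ for $a\le C_\delta r^Cb$, where the exponent $C$ does not depend on $\delta$. A quantity is *negligible* if it falls faster than any power of $n$. Let $B$ be a rhombus of side $\ell$, let $B_k$ be its enlargement by $k$, and assume $L\ge10\ell$. We denote by $\mathfrak A(B_k)$ the algebra generated by the links of $B_k$, and write $\tau_t(A)=e^{iHt}Ae^{-iHt}$.

### A. An operator that annihilates the low states

Choose a real function $\lambda(t)=\hbar^{1/2}\lambda_1(\hbar t)$ with $\int\lambda^2=1$, where $\lambda_1$ has a smooth Fourier transform supported in $[-1,1]$. Let $V_\rho$ be the isometry formed by the Kraus operators $U_{-u(y)}F_y$ of $\Lambda_\rho$, for a disc centered at $v$. Then $\widehat V:\varphi\mapsto\lambda(t)\tau_t(V_\rho)\varphi$ is an isometry into functions of $t$.

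For a unit vector $\varphi$, the frequency $\omega=-i\partial_t$ in the state $\widehat V\varphi$ has mean $\int\lambda^2\langle\tau_t(\Lambda_\rho(H)-H)\rangle dt$. Its root mean square is at most $C\hbar+\|[H,V_\rho]\|\le C\rho^2$. With $D_{v,\rho}=\widehat V^\dagger1_{\omega<-2\hbar}\widehat V$, the Schwarz inequality gives

$$\int\lambda^2\langle\tau_t(H-\Lambda_\rho(H))\rangle\,dt\le2\hbar+C\rho^2\langle D_{v,\rho}\rangle^{1/2}. \tag{15}$$

Frequencies below $-2\hbar$ require a loss of energy larger than $\hbar$ within the same sector. Therefore $D_{v,\rho}$ annihilates low vectors.

Next let $b_l=\int\beta(t)\tau_t(s_l)dt$, where $\int\beta(t)e^{i\omega t}dt=\beta_1(\omega/\hbar)$. Here $\beta_1$ is smooth, supported in $(-5,-1)$, and equal to 1 on $[-\sqrt{12},-\sqrt3]$. The operator $b_l$ lowers the energy by more than $\hbar$. Hence low vectors of all four sectors are annihilated by

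$$D=\sum_{v\in B_\ell}\ \sum_{\rho_0<\rho\le r}D_{v,\rho}+\sum_{l\in B_\ell}b_l^\dagger b_l.$$

This operator is quasi-local, because the Lieb-Robinson velocity is only of order $\hbar$ (compare Ref. [16]). To see this, suppose that $A$ commutes with the $\mathcal E_l$ outside a set $I$, and put $c_l(t)=\|[\tau_t(\mathcal E_l),A]\|$. By the first form of (6), $c_l$ changes at a rate at most $C\hbar\sum_kc_k$, the sum running over $l$ and its neighbors. Thus $c_l\le2\|A\|e^{C\hbar|t|-\mathrm{dist}(l,I)}$. The same holds for any partial sum of $H$.

For $k\ge2\ell$, define $D^{(k)}\ge0$ by using the Hamiltonian of $B_k$ in all time evolutions. It lies in $\mathfrak A(B_k)$, because the $U_u$ occur only through conjugation. For $\hbar|t|\le ck$, Duhamel's formula bounds the error in each evolved operator by $C|t|k^2e^{-ck}$. For larger times we use the decay of $\lambda$ and $\beta$. This gives

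$$\|D-D^{(k)}\|\le C_an^Ck^{-a}\quad\text{for every }a. \tag{16}$$

Call a unit vector $\varphi\in\mathcal H$ *admissible* if $\langle\varphi,D\varphi\rangle\le n^{-4}$ and $W_v\varphi=\varphi$ for all $v\in B_\ell$. Nothing is assumed about $\varphi$ far from $B$.

### B. Admissible states are locally Gaussian

Let $|K|=-K^2\Omega^{-1}$ and $\|m\|_*^2=\frac\hbar2\,m\cdot|K|m$. We claim that for admissible $\varphi$, and integer $m$ supported in $B_{\ell/2}$ with $|m|_\infty\lesssim n^{5/8}$,

$$\Gamma(m):=\langle\varphi,w(m)\varphi\rangle\quad\text{satisfies}\quad\big|\Gamma(m)-e^{-\|m\|_*^2/2}\big|\lesssim n^{-1/8}. \tag{17}$$

Insert (15) into the time average of (9) and iterate up to $\rho=r$. The last term is negligible, so $\int\lambda^2\langle\tau_t(h_l)\rangle dt\le C\hbar$ for $l\in B_\ell$.

To remove the time average, fix $l\in B_{3\ell/4}$ and put $H_\theta=\sum_ke^{-\mathrm{dist}(k,l)/r}h_k$. We have $i[h_k,h_{k'}]=\hbar K_{kk'}s_{k'}s_k+O(\hbar^2)$ and $s_k^2\le2h_k$, and neighboring weights differ by a fraction $O(1/r)$. Therefore, in any state,

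$$\Big|\frac d{dt}\langle\tau_t(H_\theta)\rangle\Big|\le\frac{C\hbar}r\big(\langle\tau_t(H_\theta)\rangle+\hbar r^2\big).$$

In $\varphi$ we have $\langle\tau_t(H_\theta)\rangle\lesssim\hbar$ at some time $|t|\le C/\hbar$, and hence at all $|t|\le r/\hbar$. In $w(\pm m)\varphi$ the initial value is $\lesssim\hbar+\hbar^2|Km|_\infty^2\lesssim n^{-3/4}$, and this bound persists for the same times.

Call a local operator *quadratic* if it is a bounded combination of products of at least two $X$'s, plus a term of norm $O(\hbar)$. Let $Q$ be quadratic and located in $B_{3\ell/4}$, and let $|t|\le r/\hbar$. By the Schwarz inequality, the matrix elements of $\tau_t(Q)$ among $\varphi$ and $w(\pm m)\varphi$ are $\lesssim n^{-3/4}$. In the rest of this subsection, $\approx$ denotes equality up to errors of that size, on links of $B_{\ell/2}$.

Equations (3) and (6) give

$$i[H,s_l]=-\hbar(Ks)_l+\hbar Q_l,\qquad W_v=1+i(Rs)_v+Q_v,$$

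with $Q_l$ and $Q_v$ quadratic. Let $P_\pm$ and $P_0=R^TGR$ be the projectors on the positive, negative and zero spectrum of $iK$. Their kernels decay exponentially. By (2), the nonzero eigenvalues of $iK$ have modulus in $[\sqrt3,\sqrt{12}]$, so $\int\beta(t)e^{-\hbar Kt}dt=P_-$.

Solve the equation for $s$ by Duhamel's formula. Times beyond $r/\hbar$ and distances beyond $Cr$ contribute negligibly. It follows that $b\approx P_-s$ and $b^\dagger\approx P_+s$ in the matrix elements above.

Put $\sigma_l=\langle w(m)s_l\rangle$. Since $\|b_l\varphi\|\le n^{-2}$, we have $P_-\sigma\approx0$ and $P_+\langle s\,w(m)\rangle\approx0$. The condition $W_v=1$ gives $P_0\sigma\approx0$. Moreover,

$$\langle s_lw(m)\rangle=\langle w(m)\alpha_{Km}(s_l)\rangle\approx\sigma_l+\hbar(Km)_l\Gamma(m).$$

Hence $\sigma\approx-\hbar P_+Km\,\Gamma=\frac{i\hbar}2(|K|+iK)m\,\Gamma$. Using (3) once more,

$$\Gamma(m\pm\delta_l)\approx\Gamma(m)\big(1\mp\tfrac\hbar2(|K|m)_l\big)\approx\Gamma(m)\,\frac{\Gamma_0(m\pm\delta_l)}{\Gamma_0(m)},$$

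where $\Gamma_0(m)=e^{-\|m\|_*^2/2}$. Go from 0 to $m$ along a lattice path that stays within one unit of the straight segment in each coordinate. It has $\lesssim n^{5/8}$ steps, and $\Gamma_0(m)/\Gamma_0(m')\le2$ at each of its points $m'$. Adding the errors proves (17).

### C. A local recovery circuit

Define a channel $\Phi^0$ by the following steps, listed in the order in which they act on states.

1. Apply a uniformly random move $u$ from the group generated by the $\mathcal G_v$, $v\in B$.
2. Measure the links of $B_{2\rho_0}$ with $J=\lfloor n^{7/16}\rfloor$. Apply the move $-u(y)$ of (8), with $Y=B_{\rho_0}$.
3. Measure the charges in $B_{3\rho_0}$ and apply the move $-S\lfloor q/2\rceil$.
4. Apply the damping circuit described below.

We show that $\Phi^0$ leaves admissible vectors almost unchanged.

Commute the moves past the measurements. The record $(u,y,q)$ then has as Kraus operator a constant times $F_\xi$, with $\xi\equiv y-u$, times a charge projector, followed by the net move. On an admissible vector the projector selects $q\equiv R(u-u(y))$. Call a record *good* if it has this value of $q$ and $|\xi|_\infty\le n^{5/8}$.

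Let $\hat\eta$ be the Fourier transform of $\eta$. By Parseval's identity and (17),

$$\sum_\xi\|F_\xi\varphi-\hat\eta(\xi)\varphi\|^2=\sum_j\eta(j)^2\|(w(j)-1)\varphi\|^2\lesssim n^{-1/8}.$$

Under the distribution $|\hat\eta|^2$, each $\xi_l^2$ has mean at most $C(n/J)^2$. So records that are not good have total weight $\lesssim n^{-1/8}$.

For a good record, $\tilde u=y-\xi$ is an integer lift of $u$ with the same support. By (2) and (8), $|\tilde u-u(y)|_\infty\le Cn^{5/8}$. Hence $q=R(\tilde u-u(y))$ as integers, and $q$ is even. The net move $u'=\tilde u-u(y)-Sq/2$ is therefore $O(n^{5/8})$ and satisfies $Ru'=0$.

By (2), $2u'=K\gamma$ with $\gamma=Mu'$. Since $K\gamma$ is even and $\gamma$ vanishes outside a rhombus, all triangle sums of $\gamma$ are even. So $\gamma$ mod 2 is a union of contractible loops, and $\gamma\equiv R^Tf$ mod 2 with $f\in\{0,1\}$ supported in $B_{4\rho_0}$. Thus

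$$u'=Km,\qquad m=\tfrac12(\gamma-R^Tf),$$

where $m$ is an integer field supported in $B_{5\rho_0}$ with $|m|_\infty\le Cn^{5/8}$. For good records we may therefore implement the net move by $w(m)\in\mathfrak A$. Step 4 must return $w(m)\varphi$ to $\varphi$.

For comparison, consider the Fock representation $w_0(m)$ of the multiplication law in (3), with $m$ real and vacuum expectation $\Gamma_0(m)$. Each link defines an oscillator mode

$$m_l(\zeta)=\frac{\zeta_1\delta_l+\zeta_2K\Omega^{-1}\delta_l}{\|\delta_l\|_*},\qquad\zeta\in\mathbb R^2.$$

Here $c\hbar\le\|\delta_l\|_*^2\le C\hbar$ and $\|m_l(\zeta)\|_*=|\zeta|$. The operators $\mathsf w(\zeta)=w_0(m_l(\zeta))$ obey the usual relation $\mathsf w(\zeta)\mathsf w(\zeta')=e^{i[\zeta,\zeta']}\mathsf w(\zeta+\zeta')$, with $[\zeta,\zeta']=\zeta_2\zeta_1'-\zeta_1\zeta_2'$. Consider the Kraus operators

$$T_\zeta=\pi^{-3/2}\,\mathsf w(\zeta)\int d^2\zeta'\,e^{-|\zeta'|^2/2+2i[\zeta',\zeta]}\,\mathsf w(\zeta'). \tag{18}$$

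They equal $\pi^{-1/2}\mathsf P\,\mathsf w(\zeta)$, where $\mathsf P$ projects on the vacuum of the mode. Decompose $m=m_l(\zeta_l(m))+m^\perp$ orthogonally for $\|\cdot\|_*$. Then

$$T_\zeta\,w_0(m)|0\rangle=e_m(\zeta)\,w_0(m^\perp)|0\rangle,\qquad|e_m(\zeta)|^2=\pi^{-1}e^{-|\zeta+\zeta_l(m)|^2}.$$

By Parseval's identity, $\int T_\zeta^\dagger T_\zeta\,d^2\zeta=1$ holds for *any* family of unitaries $\mathsf w(\zeta)$ in (18). We thus obtain a local gate for the $Z_n$ model by taking $\mathsf w(\zeta)=w(\tilde m_l(\zeta))$, where $\tilde m_l$ is $m_l$ cut off at distance $r$ from $l$ and rounded to integers.

Apply this gate to $w(m)\varphi$, and take the overlap with $w(m')\varphi\otimes e_m$, where $m'=m-\tilde m_l(\zeta_l(m))$. The overlap is an integral over $\zeta,\zeta'$, with a Gaussian weight of bounded total mass, of the expectation of a product of four operators $w$. We may restrict it to $|\zeta'|,\,|\zeta+\zeta_l(m)|\le r$ at negligible cost. All four arguments are then $\lesssim n^{5/8}$. By (17), the expectation differs from its Fock value by $\lesssim n^{-1/8}$. Undoing the rounding and the cutoff changes the Fock value by $\lesssim n^{-3/8}$. In Fock space the overlap is 1. Hence the gate produces $w(m')\varphi\otimes e_m$ up to an error $\lesssim n^{-1/16}$ in norm.

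Step 4 consists of $r$ sweeps, the $i$th of which applies this gate once to every link of $B_{5\rho_0+2ri}$. Each sweep covers all links within distance $r$ of the support that $m$ has at its start. The omitted links therefore have a negligible effect.

The convergence is that of the Kaczmarz iteration [17]. Consider a sweep of exact projections $m\mapsto m^\perp$ over all links, and let $\zeta_l$ be the components removed. It decreases $\|m\|_*^2$ by $\sum|\zeta_l|^2$. The component $\zeta_l(m)$ of the initial field equals $\zeta_l$ plus a sum of earlier $\zeta_k$ with exponentially decaying coefficients. Therefore

$$C\sum_l|\zeta_l|^2\ge\sum_l|\zeta_l(m)|^2\ge c\hbar\,\big||K|m\big|^2\ge c\|m\|_*^2.$$

Each sweep thus contracts $\|m\|_*$ by a fixed factor. Each rounding adds an error $\lesssim n^{-1/2}$ in this seminorm, and the number of gates is $\lesssim1$. So $\|m\|_*\lesssim n^{1/8}$ and $|m|_\infty\lesssim n^{5/8}$ throughout, and $\|m\|_*\lesssim n^{-1/2}$ at the end. By (17), the final $w(m)\varphi$ is within $\lesssim n^{-1/16}$ of $\varphi$.

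Steps 1–3 are circuits of bounded depth with ancillas, since $w(j)$ is a product of three commuting layers and local phases. Each sweep can be arranged in $O(r^2)$ layers of gates of range $r$. The whole circuit therefore lies in $B_\kappa$ and has a light cone of radius $\kappa=Cr^4$.

In the Heisenberg picture we have shown that $\Phi^0(A)=V_0^\dagger\hat\alpha(A)V_0$. Here $V_0$ is an isometry into system and ancillas with entries in $\mathfrak A(B_\kappa)$. The map $\hat\alpha$ is the identity on good records and applies the net move on the others. Moreover, there is a fixed ancilla unit vector $e$, supported on good records, with

$$\|V_0\varphi-\varphi\otimes e\|\lesssim n^{-1/16}\quad\text{for all admissible }\varphi. \tag{19}$$

### D. Uniqueness and splitting

We now correct $\Phi^0$ so that it fixes low states exactly. Let $\Pi$ be $e^{-n^5D}$ times the projector on $W_v=1$, $v\in B_\ell$. It acts as the identity on low vectors. Put $V_e=1\otimes e$. Splitting the spectrum of $D$ at $n^{-4}$, we see from (19) that $\|(V_0-V_e)\Pi\|\lesssim n^{-1/16}$.

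Adjoin an ancilla vector $e'$ orthogonal to all previous ones. The reflection $1-(V_0-V_{e'})(V_0-V_{e'})^\dagger$ exchanges $V_0$ and $V_{e'}$, and there is a similar reflection for $V_e$. Their product is a unitary $e^{i\Xi}$, $\|\Xi\|\le\pi$, with entries in $\mathfrak A(B_\kappa)$ and $e^{i\Xi}V_e=V_0$. With $\widehat\Pi=V_e\Pi V_e^\dagger$, the inequality $|x|\le\frac\pi2|e^{ix}-1|$ on $[-\pi,\pi]$ gives $\|\Xi\widehat\Pi\|\lesssim n^{-1/16}$. Define

$$V=e^{i(1-\widehat\Pi)\Xi(1-\widehat\Pi)}V_e,\qquad\Phi_B(A)=V^\dagger\hat\alpha(A)V.$$

For low $\psi$ we have $V\psi=\psi\otimes e$ exactly, and so

$$\langle\psi,\Phi_B(A)\psi\rangle=\langle\psi,A\psi\rangle\quad\text{for all }A\in\mathfrak A. \tag{20}$$

Define $\Phi_B^{(k)}$ in the same way from $D^{(k)}$. By (16),

$$\Phi_B=\Phi^0+\Delta_0+\sum_{k\ge2\ell}\Delta_k,\qquad\|\Delta_0\|\lesssim n^{-1/16},\quad\|\Delta_k\|\le C_an^Ck^{-a}, \tag{21}$$

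where $\Delta_0=\Phi_B^{(2\ell)}-\Phi^0$ and $\Delta_k=\Phi_B^{(k+1)}-\Phi_B^{(k)}$.

Put $\mathrm{osc}_v(A)=\max_{\alpha\in\mathcal G_v}\|\alpha(A)-A\|$ and $\mathrm{osc}(A)=\sum_v\mathrm{osc}_v(A)$. Let $\mathcal T_Y$ be the average over the $\mathcal G_v$ with $v\in Y$. Since all moves commute,

$$\|A-\mathcal T_YA\|\le\sum_{v\in Y}\mathrm{osc}_v(A).$$

The average $\mathcal T$ over all sites maps $\mathfrak A$ onto $\mathfrak Z$. The channel $\Phi^0$ has the following three properties.

- For $v\in B$, step 1 gives $\mathrm{osc}_v(\Phi^0A)=0$.
- For $v\notin B_{\kappa+\rho_0}$, $\Phi^0$ commutes with $\mathcal G_v$, so $\mathrm{osc}_v(\Phi^0A)\le\mathrm{osc}_v(A)$.
- For every $v$, $\mathrm{osc}_v(\Phi^0A)\le2\sum_{v'\in Y}\mathrm{osc}_{v'}(A)$, where $Y$ is the disc of radius $C\kappa$ about $v$. Indeed, gates outside the light cone of $v$ commute with $\mathcal G_v$, while $\mathcal T_YA$ is fixed by $\mathcal G_v$ and by the gates inside it.

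Similarly, $\Phi_B^{(k)}$ commutes with $\mathcal G_v$ for $v\notin B_{k+\rho_0}$, and it fixes $\mathcal T_{B_{k+\rho_0}}A$. Hence $\|\Delta_kA\|$ is at most $\|\Delta_k\|$ times the sum of $\mathrm{osc}_v(A)$ over $B_{k+1+\rho_0}$. The same holds for $\Delta_0$, with $B_{2\ell+\rho_0}$.

For $v\in B_{2\ell+\rho_0}$, bound $\mathrm{osc}_v(\Phi_BA)$ by using (21) as it stands. For other $v$, start the sum (21) from the largest $\Phi_B^{(k)}$ with $v\notin B_{k+\rho_0}$. Summing over $v$ and over the $N$ translates of $B$ gives

$$\sum_B\mathrm{osc}(\Phi_BA)\le\Big(N-\ell^2+C\ell\kappa^3+C\ell^4\|\Delta_0\|+C\sum_{k\ge2\ell}k^4\|\Delta_k\|\Big)\mathrm{osc}(A).$$

Here $\ell^2$ is of order $r^{40}$, while $\ell\kappa^3=O(r^{32})$ and the last sum is negligible. Fix $\delta$ so small that $\ell^4\|\Delta_0\|\to0$ as $n\to\infty$. For large $n$ the bracket is then at most $N-\ell^2/2$. The generator $\mathcal L=\sum_B(\Phi_B-1)$ therefore satisfies $\mathrm{osc}(e^{t\mathcal L}A)\le e^{-\ell^2t/2}\mathrm{osc}(A)$. By (20), every low unit vector $\psi\in\mathcal H_\chi$ obeys

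$$\big|\langle\psi,A\psi\rangle-\chi(\mathcal Te^{t\mathcal L}A)\big|\le e^{-\ell^2t/2}\,\mathrm{osc}(A). \tag{22}$$

Letting $t\to\infty$, we see that all low vectors of $\mathcal H_\chi$ define the same state on $\mathfrak A$. They therefore all have energy $E_\chi$, and they correspond to a single ray in a single irreducible representation. With (5), this gives the multiplicity in (i) and proves (iii).

To compare the four sectors, fix $n$ and take $A=h_l$, $t=L^{1/8}$ and $k=\lfloor L^{1/4}\rfloor$ in (22). By (21), replacing every $\Phi_B$ by $\Phi_B^{(k)}$ changes $e^{t\mathcal L}h_l$ by less than any inverse power of $L$.

The modified evolution is an average over sequences of blocks chosen by independent Poisson clocks of unit rate. A block changes an operator only if $B_{k+\rho_0}$ meets its support, and it then enlarges the support by at most $B_k$. To reach distance $L/4$ requires a chain of $j\ge cL/k$ overlapping blocks. This has probability at most $(Ck^2t)^j/j!$, which also falls faster than any power of $L$.

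For an operator supported within distance $L/4$ of $l$, the average $\mathcal T$ is a combination of contractible loops, on which the four characters agree. So the four values of $\langle h_l\rangle$ coincide up to an error smaller than any inverse power of $L$. Summing over $l$ completes the proof of (i). Statement (ii) follows from (i), (iii) and (14). ∎

## V. Conclusions

We have shown that the gapless band of the $Z_2$ model does not persist at large even $n$. The zero mode of the lattice Chern-Simons term is still present, as the conserved charges $W_v$. For a finite group these charges are quantized, and the mode acquires a gap of order $n^{-2}$. The photons have a larger gap, of order at least $n^{-1}$. The flat band survives, but only as the exact multiplicity $2^{N-1}$ of every level.

The remaining degeneracy $2n$ is the number of anyon types of the $U(1)_{2n}$ Chern-Simons theory. This agrees with the numerical identification of $U(1)_{-8}$ in the $Z_4$ Kitaev model [6]. It is also consistent with (17), since the photon band of $iK$ is a kagome band with nonzero Chern number [18]. We have not derived the braiding statistics, so the identification with $U(1)_{2n}$ remains a conjecture. The spin model of Ref. [4] also admits odd charges and imposes one further global relation on the bond operators. Our theorem does not by itself give its full spectrum.

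We have not estimated $n_0$, and we have not treated edges or the magnetic term. For odd $n$, a unit charge cannot be removed by a small local displacement, so step 3 of the recovery circuit fails. Extending the result to that case requires a way of pairing such charges over long distances.
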